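# A relative Hess theorem and rational topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the relative category of any map of simply connected rational spaces of finite type is given by a condition on differential graded modules. Hence rational sectional category exceeds module sectional category by at most one. For spaces with finite-dimensional rational cohomology, we deduce that rational topological complexity equals module topological complexity, is additive on products, and satisfies the Iwase–Sakai conjecture. For general maps with a homotopy retraction, we disprove the conjectures of Carrasquel-Vera and of Doeraene–El Haouari.

## 1. Introduction

The source and target of $f\colon X\to Y$ are simply connected CW complexes with rational cohomology of finite type, and $f_0$ is the rationalisation of $f$. We use standard rational homotopy theory [FHT].

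Let $G_m\to Y$ be the $(m+1)$-fold fibrewise join of $f$, with its canonical map $\iota\colon X\to G_m$. Then $\operatorname{secat}(f)\le m$ if and only if $G_m\to Y$ has a homotopy section $\sigma$. The condition $\operatorname{relcat}(f)\le m$ also requires $\sigma f\simeq\iota$ [DE1]. The condition $\operatorname{msecat}(f)\le m$ asks only that a cdga model of $G_m\to Y$ have a homotopy retraction of modules [FGKV]. For the diagonal $\Delta_n\colon X\to X^n$ one writes $\mathrm{TC}_n(X)=\operatorname{secat}(\Delta_n)$ and $\mathrm{mTC}_n(X)=\operatorname{msecat}(\Delta_n)$.

### Previous results

If $f_0$ has a homotopy retraction, then $f$ has an *s-model*: a model $\varphi\colon A\to B$ that is a retraction of a relative Sullivan algebra $B\to A$. Carrasquel-Vera extended the Félix–Halperin theorem [FH] as follows.

**Theorem** ([C1, Theorems 1 and 8]). *For an s-model $\varphi$, let $\rho_m\colon A\to A/(\ker\varphi)^{m+1}$ be the projection. Then $\operatorname{secat}(f_0)\le m$ if and only if $\rho_m$ has a homotopy retraction of cdgas, and $\operatorname{msecat}(f)\le m$ if and only if it has one of $A$-modules. Moreover, $G_m\to Y$ is injective in rational cohomology if and only if $H(\rho_m)$ is injective.*

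Finding a cdga retraction is a nonlinear problem, whereas finding a module retraction is linear. Hess [H] proved that the two are equivalent when $X$ is a point. For arbitrary maps, $\operatorname{msecat}(f)$ can be smaller than $\operatorname{secat}(f_0)$ [S]. Carrasquel-Vera conjectured equality whenever $f_0$ has a homotopy retraction [C1, Conjecture 9]. To my knowledge this was open even for diagonals, and no general bound on the difference was known. The product formula [CPV] and the Poincaré duality theorem [CKV] were established only for the module invariants.

Doeraene and El Haouari proved $\operatorname{secat}\le\operatorname{relcat}\le\operatorname{secat}+1$ [DE1]. They conjectured that $\operatorname{secat}=\operatorname{relcat}$ for maps with a homotopy retraction [DE2]. Since $\operatorname{relcat}(\Delta_2)$ is the monoidal topological complexity $\mathrm{TC}^M$ [CGV], this contains the Iwase–Sakai conjecture $\mathrm{TC}_2=\mathrm{TC}^M$ [IS]. The latter is known for Lie groups and under a dimension–connectivity condition [Dr]. Rationally, it is known for formal spaces and for spaces with finite-dimensional, oddly graded homotopy [CGV].

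### New results

Let $\varphi\colon A\to B$ be any surjective cdga model of any map $f$, and let $\kappa\colon K\to A$ be the inclusion of its kernel. Write $D(A)$ for the derived category of dg $A$-modules and $K^{\otimes m}$ for the derived tensor power over $A$. As recalled in §2,
$$\operatorname{msecat}(f)\le m\iff \kappa^{\otimes(m+1)}\colon K^{\otimes(m+1)}\to A\ \text{ is zero in }D(A).$$
Define the *module relative category* by
$$\operatorname{mrelcat}(f)\le m\iff 1\otimes\kappa^{\otimes m}\colon K^{\otimes(m+1)}\to K\ \text{ is zero in }D(A).$$
This is independent of the model, and clearly $\operatorname{msecat}\le\operatorname{mrelcat}\le\operatorname{msecat}+1$.

**Theorem A.** *For every map $f$, we have $\operatorname{relcat}(f_0)=\operatorname{mrelcat}(f)$. In particular,*
$$\operatorname{msecat}(f)\le\operatorname{secat}(f_0)\le\operatorname{relcat}(f_0)\le\operatorname{msecat}(f)+1 .$$

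No retraction is assumed. When $X$ is a point, $\operatorname{mrelcat}=\operatorname{msecat}$ for degree reasons, and we recover Hess's theorem.

**Theorem B.** *Suppose that $f$ has a model $\varphi\colon A\to B$ with a cdga section that makes $A$ a finitely generated semifree $B$-module. Then*
$$\operatorname{msecat}(f)=\operatorname{secat}(f_0)=\operatorname{relcat}(f_0).$$
*Thus, for every s-model of $f$, the map $\rho_m$ has a cdga homotopy retraction if and only if it has a module homotopy retraction. The hypothesis holds for every graph $(1,g)\colon X\to X\times F$ with $\dim H^*(F;\mathbb Q)<\infty$.*

**Corollary C.** *Let $X$ and $X'$ be simply connected with finite-dimensional rational cohomology, and let $n\ge2$.*

1. $\mathrm{TC}_n(X_0)=\mathrm{mTC}_n(X)$.
2. $\mathrm{TC}_2(X_0)=\mathrm{TC}^M(X_0)$.
3. $\mathrm{TC}_n(X_0\times X'_0)=\mathrm{TC}_n(X_0)+\mathrm{TC}_n(X'_0)$.
4. *If $H^*(X;\mathbb Q)$ satisfies Poincaré duality, then $\mathrm{TC}_n(X_0)$ is the least $m$ such that $H(\rho_m)$ is injective, for any s-model of $\Delta_n$.*

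A retraction alone implies neither equality of Theorem B.

**Theorem D.**

1. *There is a map $f\colon S^5\to(S^5\times S^3)\vee\mathbb{CP}^2$ with a homotopy retraction such that both $f$ and $f_0$ have sectional category $2$ and relative category $3$.*
2. *There is a map $f$ of simply connected rational spaces of finite type, with a homotopy retraction, such that $\operatorname{msecat}(f)=8$ and $\operatorname{secat}(f)=9$.*

So both conjectures on maps with a retraction are false, and the bound in Theorem A is sharp even for such maps. We do not settle the integral Iwase–Sakai conjecture. For diagonals of spaces with infinite-dimensional cohomology we obtain only Theorem A.

To prove Theorem A, we show that $G_m$ becomes a fibrewise co-H-space after pullback to $G_{m-1}$. The logarithm of its doubling map is an Euler derivation. We project this derivation along a module retraction, and the "zero" of the projection is a multiplicative retraction.

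## 2. Models of the joins

We have $G_0=X$, and $G_m$ is the homotopy pushout of
$$G_{m-1}\longleftarrow G_{m-1}\times_YX\longrightarrow X,$$
where fibre products of spaces are homotopy fibre products. The two structure maps are $j\colon G_{m-1}\to G_m$ and $\iota$.

Choose the surjective model $\varphi\colon A\to B$ so that $A$ is a Sullivan algebra of finite type with $A^1=0$. Regard $A_{PL}$ as a functor from spaces over $Y$ to $A$-algebras. It takes homotopy pushouts to homotopy pullbacks. By the Eilenberg–Moore theorem, it takes the fibre products considered here to derived tensor products.

Let $m\ge1$, and let $A\to R$ be the minimal relative Sullivan model of $G_{m-1}\to Y$. Then $R$ has finite type and $R^0=\mathbb Q$. Since $R\to B\otimes_AR$ is surjective, $G_m$ is modelled by
$$B\times_{B\otimes_AR}R=A+KR\subset R .$$
The inclusion in $R$ models $j$, and the quotient map $A+KR\to B$, whose kernel is $KR$, models $\iota$.

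There are exact triangles in $D(A)$
$$K^{\otimes(m+1)}\xrightarrow{1\otimes\kappa^{\otimes m}}K\longrightarrow KR,\qquad K^{\otimes(m+1)}\xrightarrow{\kappa^{\otimes(m+1)}}A\longrightarrow A+KR .$$
Indeed, assume inductively that $K^{\otimes m}\to A\to R$ is a triangle, which is clear for $m=1$. Tensoring with $K$ gives the first triangle. The second follows because $(A+KR)/A=KR/K$.

The second triangle gives the description of $\operatorname{msecat}$ in §1; compare [FGKV]. The first gives
$$\operatorname{mrelcat}(f)\le m\iff K\to KR\text{ has a retraction in }D(A).\tag{1}$$

## 3. A fibrewise doubling map

Fix $m\ge1$. Let $\Phi$ be the homotopy fibre of $G_m\to Y$. It is the join of $m+1$ copies of the homotopy fibre of $f$. That fibre is connected, so $\Phi$ is simply connected.

**Proposition 1.** *In the homotopy category of spaces over $Y$ there is a morphism $\phi\colon G_{m-1}\times_YG_m\to G_m$ such that:*

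* *$\phi\circ(1,j)=j$;*
* *for $x\in G_{m-1}$, the self-map $\phi(x,-)$ of $\Phi$ is multiplication by $2$ on reduced homology.*

*Proof.* We apply the classical dimension–connectivity argument for co-H-structures to functors, as in the method of acyclic models.

Replace $f$ by a Kan fibration $p\colon X\to Y$ of simplicial sets; it is surjective. Let $\mathcal S$ be a small full subcategory of nonempty sets containing all sets $\{1,\dots,r\}$ and all sets $p^{-1}(y)$ with $y\in Y_n$. For a functor $T$ from $\mathcal S$ to simplicial sets, define a simplicial set over $Y$ by
$$(T_Y)_n=\coprod_{y\in Y_n}T(p^{-1}(y))_n .$$
This is the diagonal of a bisimplicial set, so $T\mapsto T_Y$ takes objectwise weak equivalences to weak equivalences. It also preserves colimits and takes products to strict fibre products over $Y$.

Let $J_k(S)$ be the join of $k+1$ copies of the discrete set $S$, formed by iterated double mapping cylinders. Then $(J_k)_Y=G_k$. These spaces are built from fibrations over $Y$ by homotopy pushouts, and homotopy base change commutes with homotopy pushouts. So their strict fibre products over $Y$ are homotopy fibre products.

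Call the functor $S\mapsto S^r\times\Delta^n$, with $r\geq 1$, an *$n$-cell*. By induction, $J_k$ is built from cells of dimension at most $k$. Put $P=J_{m-1}$ and $J=J_m$. Since $S^r\times S^{r'}=S^{r+r'}$, the product $P\times J$ is built from cells of dimension at most $2m-1$. Hence the mapping cylinder $\mathrm{Cyl}$ of $(1,j)\colon P\to P\times J$ is obtained from its free end $P$ by attaching cells of dimension at most $\max(m,2m-1)=2m-1$.

Let $V=(P\times J)\cup_P(P\times J)$ be the fibrewise wedge. Map it to $P\times J\times J$ by $(x,y)\mapsto(x,y,jx)$ on one copy and $(x,y)\mapsto(x,jx,y)$ on the other. Each $J(S)$ is $(m-1)$-connected, so $J(S)\vee J(S)\to J(S)\times J(S)$ is $(2m-1)$-connected. Therefore, in a functorial factorisation
$$V\xrightarrow{\ \simeq\ }V'\twoheadrightarrow P\times J\times J,$$
the second map is objectwise a Kan fibration with $(2m-2)$-connected fibres.

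Consider the map $\mathrm{Cyl}\to P\times J\to P\times J\times J$ given by the diagonal of $J$. Its restriction to the free end $P$ lifts canonically to $V$. By Yoneda's lemma, extending a lift over a cell $S^r\times\Delta^n$ is an ordinary lifting problem for $\partial\Delta^n\subset\Delta^n$ at the object $\{1,\dots,r\}$. This is solvable for $n\le2m-1$. We obtain a zigzag of functors over and under $P$:
$$P\times J\xleftarrow{\simeq}\mathrm{Cyl}\longrightarrow V'\xleftarrow{\simeq}V\xrightarrow{\text{fold}}P\times J .$$

Apply $(-)_Y$ and project to $G_m$ to define $\phi$. The zigzag lies under $G_{m-1}$, which gives the first property. On homotopy fibres over $G_{m-1}$ it is a composite $\Phi\to\Phi\vee\Phi\to\Phi$, in which the first map lifts the diagonal and the second is the fold. This gives the second property. ∎

## 4. Proof of Theorem A

We may assume $f=f_0$. Both invariants vanish exactly when $f$ is an equivalence, so let $m\ge1$.

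Suppose that $\operatorname{relcat}(f)\le m$. Take $f$ to be a cofibration and $g\colon G_m\to Y$ a fibration with $g\iota=f$. By homotopy extension we may assume $\sigma f=\iota$. Then $g\sigma$ is a homotopy equivalence under $X$. Precomposing $\sigma$ with an inverse under $X$, we get $g\sigma\simeq1$ rel $X$. Lifting this homotopy rel $X$, we may assume $g\sigma=1$ and $\sigma f=\iota$. Now $\sigma^*$ is a module retraction of $A_{PL}(Y,X)\to A_{PL}(G_m,X)$. This map is modelled by $K\to KR$, so $\operatorname{mrelcat}(f)\le m$ by (1).

For the converse, take a minimal relative Sullivan model
$$\pi\colon E=A\otimes\Lambda Z\xrightarrow{\ \simeq\ }A+KR\subset R .$$
After subtracting elements of $A$ from the generators, we may assume $\pi(Z)\subset KR$. The fibre $\Lambda Z$ is the minimal model of $\Phi$, so $Z=Z^{\ge2}$ has finite type. Minimality and $A^1=0$ give $dZ^n\subset A\otimes\Lambda Z^{<n}$. Let
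$$\varepsilon\colon R\otimes_AE=R\otimes\Lambda Z\to R$$
be the $R$-linear extension of $\pi$. It models $(1,j)$.

**Lemma 2.** *There is a degree zero derivation $\xi$ of $R\otimes\Lambda Z$ with $\xi d=d\xi$, $\xi(R)=0$ and $\varepsilon\xi=0$, such that for $z\in Z^n$*
$$\xi z=\xi_0z+\xi'z,\qquad \xi'z\in R\otimes\Lambda Z^{<n},$$
*where $\xi_0$ is a linear automorphism of $Z$.*

*Proof.* Represent $\phi$ by an $A$-algebra map $E\to R\otimes_AE$. Its composite with $\varepsilon$ is homotopic to $\pi$ rel $A$. As $\varepsilon$ is surjective, we can lift the homotopy and assume that the composite equals $\pi$. Extend $R$-linearly to a cdga endomorphism $\psi$ of $R\otimes\Lambda Z$. Then $\varepsilon\psi=\varepsilon$, and the induced endomorphism of $\Lambda Z$ acts by $2$ on $H^+(\Lambda Z)$.

We claim that all eigenvalues of its linear part on $Z$ have the form $2^k$ with $k\ge1$. Use the equivariant exact sequence
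$$H^n(\Lambda Z)\to Z^n\to H^{n+1}(\Lambda Z^{<n}).$$
The only eigenvalue on the left is $2$. The eigenvalues on the right are nonempty products of eigenvalues on $Z^{<n}$. The claim follows by induction on $n$.

Filter $R\otimes\Lambda Z$ by the powers of its ideal of positive degree elements. Since $\psi$ fixes $R$, its eigenvalues in each degree have the form $2^k$ with $k\ge0$. Define $\xi$ to be multiplication by $k$ on the generalised eigenspace of $2^k$. These eigenspaces form a multiplicative grading preserved by $d$. So $\xi$ is a derivation that commutes with $d$ and kills $R$.

Since $\varepsilon\psi=\varepsilon$, the map $\varepsilon$ kills the generalised eigenspaces with $k>0$, and so $\varepsilon\xi=0$. Finally, $(R\otimes\Lambda Z)^n=Z^n\oplus(R\otimes\Lambda Z^{<n})^n$, and by the claim the linear part $\xi_0$ has positive integer eigenvalues. ∎

Now assume $\operatorname{mrelcat}(f)\le m$. By (1), there are a semifree $A$-module $N$ and an $A$-linear chain map $q\colon N\to KR$ such that
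$$K\oplus N\to KR,\qquad (a,b)\mapsto a+q(b),\tag{2}$$
is a quasi-isomorphism. After adding free acyclic summands to $N$, we may assume that (2) is surjective.

We construct:

* an $A$-cdga map $r\colon E\to A$ with $r(Z)\subset K$;
* an $A$-linear chain map $\theta\colon E\to N$ with $\theta(uv)=\theta(u)r(v)+r(u)\theta(v)$.

Writing $r_R$ for the $R$-linear extension of $r$, we require
$$r_R\,\xi=q\,\theta\quad\text{on }E.\tag{3}$$

Suppose that $r$ and $\theta$ are defined on $A\otimes\Lambda Z^{<n}$ and satisfy (3) there. Both $r$ and $\pi$ send generators into $KR$, so $r_R\equiv\varepsilon \pmod{KR}$ on $R\otimes\Lambda Z^{<n}$. For $z$ in a basis of $Z^n$, put
$$y=-r_R(\xi'z),\qquad w=\bigl(r(d\xi_0z),\,-\theta(dz)\bigr).$$
Modulo $KR$ we have
$$y\equiv-\varepsilon(\xi'z)=\pi(\xi_0z)\equiv0,\qquad r(d\xi_0z)\equiv d\pi(\xi_0z)\equiv0 .$$
Thus $y\in KR$. Since $A\cap KR=K$, the element $w$ is a cocycle of $K\oplus N$. By (3) applied to $dz$, its image under (2) is
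$$r_R(d\xi_0z-\xi dz)=-r_R(d\xi'z)=dy .$$
Because (2) is a surjective quasi-isomorphism, there is $(a,b)\in K\oplus N$ with $d(a,b)=w$ and $a+q(b)=y$. Set
$$r(\xi_0z)=a,\qquad\theta(z)=-b .$$
As $\xi_0$ is invertible, this defines $r$ and $\theta$ on $Z^n$. Both commute with $d$ because $d(a,b)=w$. Moreover, $r_R(\xi z)=a-y=q\theta(z)$. Both sides of (3) are $A$-linear derivations along $r$, so (3) holds on $A\otimes\Lambda Z^{\le n}$. This completes the induction.

The map $r$ is a cdga retraction of $A\to E$. The composite $\varphi r$ equals the model $E\to A+KR\to B$ of $\iota$, since both extend $\varphi$ and kill $Z$. The spaces $X$, $Y$ and $G_m$ are simply connected, rational and of finite type. So $r$ is realised by a homotopy section $\sigma$ with $\sigma f\simeq\iota$, and $\operatorname{relcat}(f)\le m$. ∎

## 5. Proofs of Theorem B and Corollary C

Let $\varphi\colon A\to B$ be as in Theorem B. We regard $B$-modules as $A$-modules through $\varphi$. Finiteness is used only in the following trace argument.

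**Lemma 3.** *Let $M$ be a dg $B$-module and $g\colon M\to A$ a morphism in $D(A)$. Then $\varphi g\colon M\to B$ comes from a morphism in $D(B)$.*

*Proof.* Put $A^\vee=\operatorname{Hom}_B(A,B)$. By finiteness, $A=R\operatorname{Hom}_B(A^\vee,B)$, and $\varphi$ is dual to the $A$-linear map $\varphi^\vee\colon B\to A^\vee$, $1\mapsto\varphi$. By adjunction, $g$ corresponds to a morphism $A^\vee\otimes_A^LM\to B$ in $D(B)$. The morphism $\varphi g$ corresponds to its composite with
$$\varphi^\vee\otimes1\colon B\otimes^L_AM\to A^\vee\otimes_A^LM .$$
It suffices to show that this last map factors through the action map $B\otimes_A^LM\to M$. Since $-\otimes^L_AM=(-\otimes^L_AB)\otimes^L_BM$, we may take $M=B$.

Let $A^e=A\otimes_BA$, and consider the $A^e$-linear map
$$c\colon A\to\operatorname{End}_B(A)=A^\vee\otimes_BA$$
that sends $a$ to multiplication by $a$. We compute its derived base change along $A^e\to B$ in two ways.

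First use the factorisation $A^e\xrightarrow{1\otimes\varphi}A\xrightarrow{\varphi}B$. The source and target of $c$ are semifree over the second factor of $A^e$. So the first base change turns $c$ into $\varphi^\vee$, and the second gives $\varphi^\vee\otimes_A^LB$.

Next use the factorisation $A^e\xrightarrow{\rm mult}A\xrightarrow{\varphi}B$. The target of $c$ is induced from $A^\vee$ along the first factor $A\to A^e$. Its derived and underived base changes along the multiplication therefore agree, and both equal $A^\vee$. By naturality of the map from derived to underived tensor products, the base change of $c$ factors as
$$A\otimes^L_{A^e}A\to A\otimes_{A^e}A=A\to A^\vee .$$
Applying $-\otimes^L_AB$, we conclude that $\varphi^\vee\otimes^L_AB$ factors through the canonical map $B\otimes^L_AB\simeq A\otimes^L_{A^e}B\to B$. ∎

*Proof of Theorem B.* By Theorem A, it is enough to show that $\operatorname{msecat}(f)\le m$ implies $\operatorname{mrelcat}(f)\le m$. If $m=0$, then $H(\kappa)$ is both zero and injective, so $K\simeq0$.

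Let $m\ge1$. Put $M=K^{\otimes m}\otimes_A^LB$ and consider the triangle
$$K^{\otimes(m+1)}\xrightarrow{\ i\ }K^{\otimes m}\xrightarrow{\ p\ }M .$$
By adjunction:

$(*)$ Every morphism in $D(A)$ from $K^{\otimes m}$ to a $B$-module equals $tp$ for a unique morphism $t$ in $D(B)$.

Let $\mu=1\otimes\kappa^{\otimes(m-1)}\colon K^{\otimes m}\to K$. We are given $\kappa\mu i=0$ and must prove $\mu i=0$.

The hypothesis gives $\kappa\mu=gp$ for some $g\colon M\to A$. By Lemma 3, $\varphi g$ comes from $D(B)$. Since $\varphi gp=\varphi\kappa\mu=0$, uniqueness in $(*)$ gives $\varphi g=0$. Hence $g=\kappa g'$ for some $g'\colon M\to K$.

Now $\kappa(\mu-g'p)=0$, so $\mu-g'p$ factors through the connecting map $B[-1]\to K$. By $(*)$, it then factors through $p$. Thus $\mu$ factors through $p$, and $\mu i=0$.

The statement about $\rho_m$ follows from the theorem of [C1] quoted in §1. For a graph $X\to X\times F$, choose a finite-dimensional cdga model $D$ of $F$. Pushing out a relative Sullivan model of $X\to F$ gives a model $D\to B$ of that map. Then $B\otimes D\to B$ is a model of the required form. ∎

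*Proof of Corollary C.* The diagonal $\Delta_n$ is a graph with $F=X^{n-1}$. This gives (1), and also (2), since $\mathrm{TC}^M=\operatorname{relcat}(\Delta_2)$ for CW complexes [CGV].

Part (3) follows from (1) and the formula $\mathrm{mTC}_n(X\times X')=\mathrm{mTC}_n(X)+\mathrm{mTC}_n(X')$ of [CPV].

By [CKV], if $H^*(Y;\mathbb Q)$ satisfies Poincaré duality, then $\operatorname{msecat}(f)$ is the least $m$ for which $G_m\to Y$ is injective in rational cohomology. With $Y=X^n$, part (4) follows from (1) and [C1]. ∎

## 6. Proof of Theorem D(1)

Let $Y=(S^5\times S^3)\vee\mathbb{CP}^2$. Let $i\in\pi_5(Y)$ be the inclusion of $S^5$, let $h\in\pi_5(\mathbb{CP}^2)$ be the Hopf map, and put $f=i-h$. The projection $Y\to S^5$ is a homotopy retraction of $f$. Also
$$\operatorname{secat}(f_0)\le\operatorname{secat}(f)\le\operatorname{cat}(Y)=2.$$

The cofibre of $f$ is $L\simeq(\mathbb{CP}^2\vee S^3)\cup e^8$, where the cell is attached by the Whitehead product of $h$ and the inclusion of $S^3$. This is the Lemaire–Sigrist example [LS]. We recall why $\operatorname{cat}(L_0)\ge3$, following [C2, §2].

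The minimal model $\Lambda V$ of $L$ begins with generators $a,b,v,x$ of degrees $2,3,4,5$, where $dv=ab$ and $dx=a^3$. The generator $x$ is nonzero on $h$, and $h=i$ in $\pi_5(L)$. So the cocycle $bx+a^2v$ pulls back to a nonzero class on $S^5\times S^3$.

In $\Lambda V/\Lambda^{>2}V$, the element $x$ is a cocycle and this class becomes $[b][x]$. A cdga homotopy retraction of the projection would send $[x]$ into $H^5(L;\mathbb Q)=0$, and so would force $[bx+a^2v]=0$. Hence $\operatorname{cat}(L_0)\ge3$ by [FH].

Homotopy pushouts do not increase relative category [DE1]. The relative category of a map is therefore at least the category of its cofibre. So $f$ and $f_0$ have relative category at least $3$. The inequality $\operatorname{relcat}\le\operatorname{secat}+1$ now gives the stated values. ∎

## 7. Proof of Theorem D(2)

In this example, a relation of Lemaire–Sigrist type forces any retraction to take a prescribed value on one generator. A module retraction can take this value, but a multiplicative one cannot. In this section, morphisms in derived categories may have nonzero degree.

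### 7.1. Construction

Put
$$B=\mathbb Q[e,c]/(e^7,c^3),\quad |e|=2,\ |c|=32,\qquad \beta=ce^3,\qquad T=B/(e^4,c^2).$$
Then $B^{38}=\mathbb Q\beta$ and $\beta^2\ne0$ in $B$. In $T$ we have $\beta\neq 0$ and $\beta T^+=0$.

Let $S=B[p,q]$ with $|p|=|q|=2$, and let $\mathfrak n=(p,q)$. With $|\omega|=2$, define the subalgebra
$$A_1=B\oplus\omega\mathfrak n\ \subset\ S[\omega]/(\omega^2-e\omega).$$
Then $(\omega\mathfrak n)^8=0$. The substitution $\omega\mapsto e$ makes $S$ an $A_1$-algebra.

With $|x|=|y|=4$, let $W=\mathbb Q[x,y]/(x,y)^2$ and $C=\mathbb Q[x,y]/(x,y)^9$. All the algebras so far have zero differential. Define $A_1\to W$ by $\omega p\mapsto x$ and $\omega q\mapsto y$, sending $e$, $c$ and $\omega\mathfrak n^2$ to zero.

Let $\Lambda V\to C$ be the minimal model. Its generators of degree at most $38$ are $x,y$, elements $a_0,\dots,a_9$ of degree $35$, and elements $z_0,\dots,z_8$ of degree $38$, with
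$$da_i=x^iy^{9-i},\qquad dz_i=xa_i-ya_{i+1}.$$
Let $\zeta\colon\Lambda V\to\mathbb Q$ take the coefficient of $z_0$. It kills decomposables, and hence boundaries.

Put $A_2=A_1\times_W\Lambda V$. The projection $\varphi_2\colon A_2\to A_1\to B$ has an evident cdga section. Since $\beta T^+=0$, the formula
$$\chi(a,v)=\varphi_2(a,v)+\zeta(v)\beta$$
defines a cdga map $\chi\colon A_2\to T$. We always regard $T$ as an $A_2$-module through $\chi$.

Finally, form the square-zero extension
$$A=A_2\oplus Tt,\qquad |t|=40,\quad dt=0,\quad t^2=0 .$$
The map $\varphi\colon A\to A_2\to B$ is a morphism of simply connected cdgas of finite type with a section. It models a map $f$ of rational spaces with a homotopy retraction. By Theorem A, it suffices to prove $\operatorname{secat}(f)>8$ and $\operatorname{msecat}(f)\le8$.

### 7.2. The sectional category exceeds 8

Factor $B\to A$ as a relative Sullivan algebra $B\to\hat A$ followed by a surjective quasi-isomorphism, and let $\hat K=\ker(\hat A\to B)$. Suppose $\operatorname{secat}(f)\le8$. By [C1], there are a relative Sullivan algebra $\hat A\to E$, a surjective quasi-isomorphism $E\to\hat A/\hat K^9$ under $\hat A$, and a cdga retraction $E\to\hat A$.

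Lift the cocycles $(\omega p,x)$, $(\omega q,y)$ and $t$ of $A$ to cocycles of $\hat K$, denoted $x,y,t$. The products $xt$ and $yt$ vanish in $A$. So the acyclic ideal $\ker(\hat A\to A)\subset\hat K$ contains elements $t_x,t_y,t_{xy}$ with
$$dt_x=xt,\qquad dt_y=yt,\qquad dt_{xy}=xt_y-yt_x .$$

Lift $\Lambda V\to C\to\hat A/\hat K^9$ to a map $\Lambda V\to E$ under $\mathbb Q[x,y]$, and denote images under this map by primes. Then
$$\Theta=tz_0'-t_xa_0'+t_ya_1'+t_{xy}y^8$$
is a cocycle of $E$. It maps to zero in $\hat A/\hat K^9$, so it is exact.

Let $\psi$ be the composite $\Lambda V\to E\to\hat A\to A$. Since $|t|>38$, we have $\psi(z_0)\in A_2$. The image of $\Theta$ in $A$ is $\chi(\psi z_0)\,t$. As it is exact, $\chi(\psi z_0)=0$.

The composite of $\psi$ with $A\to A_2\to\Lambda V$ fixes $x$ and $y$. The differential of $\Lambda V$ is injective in degrees $35$ and $38$, so this composite also fixes the $a_i$ and $z_0$. Hence
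$$0=\chi(\psi z_0)=\varphi\psi(z_0)+\beta\quad\text{in }T.$$
Since $B^{38}=\mathbb Q\beta$ injects into $T$, we get $\varphi\psi(z_0)=-\beta$ in $B$.

However, $\varphi\psi$ factors through $\Lambda V/(x,y)$. The cohomology of this algebra is $\operatorname{Tor}^{\mathbb Q[x,y]}(C,\mathbb Q)$, which by the Koszul complex vanishes above degree $32+3+3=38$. There $z_0$ is a cocycle, so $z_0^2$ is exact. This forces $\beta^2=0$ in $B$, a contradiction.

### 7.3. The module sectional category is at most 8

Take a relative Sullivan model $A'=B\otimes\Lambda U\xrightarrow{\simeq}A_2$ that sends $U$ into $\ker\varphi_2$. Put $K=B\otimes\Lambda^+U$. Here $K^k$ denotes an ordinary power of this ideal. Let $\mathrm{pr}\colon K^8\to M=K^8/K^9$ be the projection. We identify $A'$ with $A_2$ in $D(A')$.

**Lemma 4.** *There is a morphism $g\colon M\to A'$ in $D(A')$ such that $g\circ\mathrm{pr}$ is the inclusion and $\chi g=0$.*

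*Proof.* We construct $g_0$ with the first property, and then $g_1$ with $g_1\circ\mathrm{pr}=0$ and $\chi g_1=\chi g_0$.

*Extension classes.* The modules
$$S/(q,p^2),\qquad A_1/\omega(q,p^2),\qquad W/(y)$$
are self-extensions of $B$, $B$ and $\mathbb Q$, respectively. Call their classes $\theta_1$, $\alpha_1$ and $\bar\alpha_1$. Define $\theta_2,\alpha_2,\bar\alpha_2$ by interchanging $p$ with $q$ and $x$ with $y$. The maps $A_1\to S$ and $A_1\to W$ induce maps of these extensions. Writing $\mathrm{aug}\colon B\to\mathbb Q$ for the augmentation, we obtain in $D(A')$
$$\theta_i=e\,\alpha_i,\qquad \mathrm{aug}\circ\alpha_i=\bar\alpha_i\circ\mathrm{aug}.\tag{4}$$

*The morphism $g_0$.* Let $I=\ker(\Lambda V\to\mathbb Q[x,y]/(x,y)^8)$. It maps quasi-isomorphically onto $M_0=(x,y)^8/(x,y)^9$, a trivial module in degree $32$. Since $(\omega\mathfrak n)^8=0$, the image of $K^8$ in $A_2$ lies in the ideal $0\times I$. The composite $K^8\to I\to M_0$ induces a map $\nu\colon M\to M_0$. Define
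$$g_0\colon M\xrightarrow{\nu}M_0\xleftarrow{\simeq}I\longrightarrow A_2 .$$
Then $g_0\circ\mathrm{pr}$ is the inclusion.

On $I$ we have $\chi=\beta\zeta$. The map $\zeta$ represents a morphism $M_0\to\mathbb Q$ of degree $-38$ in $D(\Lambda V)$. In total degree $-6$, the space $\operatorname{Ext}_{\Lambda V}(\mathbb Q,\mathbb Q)$ agrees with $\operatorname{Ext}_{\mathbb Q[x,y]}(\mathbb Q,\mathbb Q)$, because all other generators of $V$ have degree at least $35$. It is therefore spanned by $\bar\alpha_1\bar\alpha_2$. Thus, for some linear form $\lambda\colon M_0\to\mathbb Q$,
$$\chi g_0=\beta\,\bar\alpha_1\bar\alpha_2\,\lambda\nu,\tag{5}$$
where $\beta$ denotes the map $\mathbb Q\to T$, $1\mapsto\beta$.

*The morphism $g_1$.* For $u\in K$, write its image in $A_1$ as $\omega\,n(u)$ with $n(u)\in\mathfrak n$. Then $n$ is $B$-linear, $n(du)=0$, and $n(uu')=e\,n(u)n(u')$. Define $\tilde\nu\colon K^8\to\mathfrak n^8$ by
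$$\tilde\nu(bu_1\cdots u_k)=b\,e^{k-8}\,n(u_1)\cdots n(u_k)\qquad(b\in B,\ u_i\in U,\ k\ge8).$$
It follows that $\tilde\nu(u_1\cdots u_8)=n(u_1)\cdots n(u_8)$ for all $u_i\in K$. So $\tilde\nu$ is an $A'$-linear chain map, and it sends $K^9$ into $\mathfrak n^9$.

Identify $\mathfrak n^8/\mathfrak n^9$ with $B\otimes M_0$ by renaming $p,q$ as $x,y$. Then $\lambda$ extends to an $S$-linear map $\lambda_B\colon\mathfrak n^8\to B$. The composite $\lambda_B\tilde\nu$ induces $\gamma\colon M\to B$, and
$$\mathrm{aug}\circ\gamma=\lambda\nu.\tag{6}$$
Indeed, on $u_1\cdots u_8$ both sides apply $\lambda$ to the product of the eight linear forms given by the images of the $u_i$ in $W$.

Over $S$, the module $B$ has a free resolution of length two. So $\theta_1\theta_2\in\operatorname{Ext}^2_S(B,B)$ lifts to a class $\delta\in\operatorname{Ext}^2_S(B,S)$. The ideal $\mathfrak n^8$ has a free resolution of length one, extended from $\mathbb Q[p,q]$. Hence $\delta\lambda_B\in\operatorname{Ext}_S^2(\mathfrak n^8,S)$ is zero.

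Define $\ell\colon S\to A_2$ by
$$\ell(b+s)=\bigl(c(eb+\omega s),\,0\bigr)\qquad(b\in B,\ s\in\mathfrak n).$$
It is $A_2$-linear because $\omega^2=e\omega$. Put $g_1=\ell\,\delta\,\gamma$, which has total degree $34-2-32=0$. Then $g_1\circ\mathrm{pr}=\ell\,\delta\lambda_B\,\tilde\nu=0$.

The map $\chi\ell$ is the composite $S\to B\xrightarrow{ce}T$. So (4), (6) and (5) give
$$\chi g_1=ce\,\theta_1\theta_2\gamma=\beta\circ\mathrm{aug}\circ\alpha_1\alpha_2\gamma=\beta\,\bar\alpha_1\bar\alpha_2\lambda\nu=\chi g_0 .$$
Take $g=g_0-g_1$. ∎

Let $Q\to Tt$ be a semifree resolution over $A'$. The square-zero extension $\tilde A=A'\oplus Q$ maps quasi-isomorphically to $A$. The ninth power of $\ker(\tilde A\to B)$ is $K^9\oplus K^8Q$. The map from the ninth derived tensor power of this kernel to $\tilde A$ factors through the ordinary ninth power. So it suffices to show that the inclusion $K^9\oplus K^8Q\to\tilde A$ is zero in $D(\tilde A)$.

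All tensor products below are over $A'$. The morphism $g\otimes^LT$ in $D(T)$ is adjoint to $\chi g=0$, so it vanishes. Hence $g\otimes Q=0$ in $D(A')$.

Choose compatible semifree resolutions $P_1\subset P_0$ of $K^9\subset K^8$ with $P_0/P_1$ semifree. Let $\eta\colon P_0\to K^8\subset A'$ be the resulting map. Represent $g$ by a chain map $P_0\to A'$ that vanishes on $P_1$. By Lemma 4 and the preceding paragraph, there are $A'$-linear homotopies $H\colon P_0\to A'$ and $H'\colon P_0\otimes Q\to Q$ with
$$dH+Hd=\eta-g,\qquad dH'+H'd=g\otimes1_Q,\qquad H'(P_1\otimes Q)=0 .$$

The $\tilde A$-submodule
$$\mathcal P=P_1\oplus(P_0\otimes Q)\subset P_0\otimes\tilde A$$
maps quasi-isomorphically to $K^9\oplus K^8Q$ under $\eta\otimes1$. Extend $H'$ by zero on $P_1$. The extension is $\tilde A$-linear, because $H'(P_1\otimes Q)=0$ and $Q^2=0$.

Since $g(P_1)=0$, the map $H\otimes1+H'$ is an $\tilde A$-linear null-homotopy of $\eta\otimes1\colon\mathcal P\to\tilde A$. Thus $\operatorname{msecat}(f)\le8$, which proves Theorem D(2). ∎
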